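\documentclass{amsart}

\usepackage{amsmath,amssymb,ytableau}
\ytableausetup{smalltableaux,centertableaux}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\shSYT}{\mathrm{SShT}}
\newcommand{\Peak}{\mathrm{Peak}}
\newcommand{\sh}{\operatorname{sh}}
\newcommand{\last}{\operatorname{last}}
\newcommand{\sd}{\mathrm{b}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}

\begin{document}

\title{Shifted dual equivalence and jeu de taquin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  By restricting a shifted dual equivalence in two ways, forgetting
  either its last involution or its first, we give a short proof of
  Assaf's theorem that every shifted dual equivalence class generates
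  a single Schur $Q$-function and is isomorphic to the set of standard
  shifted tableaux of one shape. A single jeu de taquin slide relates
  the two restrictions and replaces the inspection of small classes.
  The bound nine in the axioms enters as the size of $(5,3,1)$, the
  smallest shifted shape with three corners.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Many generating functions in representation theory and Schubert
calculus are easy to write as sums of quasisymmetric functions, while
the numbers one wants from them are their coefficients in a basis of
symmetric functions. For projective representations of symmetric
groups and for isotropic Grassmannians, that basis consists of Schur
$Q$- or $P$-functions. One way to show that the coefficients are
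nonnegative is to sort the underlying objects into classes, each of
which contributes one basis element.

Haiman's dual equivalence \cite{Hai92} does this for tableaux. Assaf
\cite{Ass15} axiomatized it for arbitrary objects with descent sets,
and Roberts \cite{Rob14} showed that the axioms can be made entirely
local. In \cite{Ass18}, Assaf gave the shifted analog: if involutions
on a set of objects with peak sets commute when far apart, and every
restricted class of degree at most nine generates a Schur
$Q$-function, then so does every class. Her proof determines the
classes of degree at most seven shape by shape, and reduces to small
degree by building special configurations of six, seven and nine
cells, with subcases for the ways the last involution can act.
Independently, Billey, Hamaker, Roberts and Young
\cite[Theorem~1.4]{BHRY14} proved a version in which the restricted
classes of degree at most nine are assumed to be isomorphic to those
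of tableaux.

Here we give a simpler proof, from Assaf's hypotheses, of both her
positivity theorem and the isomorphism behind it. We apply induction
twice, once without the last involution and once without the first.
This attaches two tableaux of size $n-1$ to each object, and we look
for a tableau of size $n$ that yields the first by deleting its largest
entry and the second by sliding out its smallest. For $n\le 8$ a shape
has at most two corners, and the result follows from connectivity. For
$n\ge 9$ we keep the outline of \cite{Ass15,Ass18}: add a cell to each
restricted class, glue, and prove injectivity. The second restriction
lets us carry out these steps with no list of small classes and no
special configurations. Using jeu de taquin to identify restricted
classes of tableaux goes back to \cite{Hai92} and appears in
\cite{Rob14}. The only results we quote are
Theorems~\ref{thm:Q}, \ref{thm:haiman} and \ref{thm:slide}, which are
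classical facts about tableaux and their generating functions.

Sections~\ref{s:tableaux} and \ref{s:quasi} fix notation for tableaux
and for quasisymmetric functions. In Section~\ref{s:shifted} we recall
shifted dual equivalence and state the main result,
Theorem~\ref{thm:main}. Section~\ref{s:jdt} collects what we need about
slides. The induction is set up in Section~\ref{s:small}, which also
treats $n\le 8$, and is completed in Section~\ref{s:large}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Strict partitions and shifted tableaux}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\label{s:tableaux}

Let $\gamma=(\gamma_1>\cdots>\gamma_\ell>0)$ be a strict partition,
and put $\gamma_{\ell+1}=0$. We regard $\gamma$ as a shifted
\emph{shape} with $|\gamma|$ cells, whose row $r$, counted from the
bottom, occupies columns $r,\ldots,r+\gamma_r-1$. The first cells of
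the rows form the \emph{diagonal}. Cells are ordered as they are read:
$u<v$ if $u$ is in a higher row than $v$, or in the same row and to
the left.

A cell $s$ is a \emph{corner} of $\gamma$ if removing it leaves a shape
$\gamma-s$, and a cell $z$ is \emph{addable} if adjoining it gives a
shape $\gamma+z$. A corner is \emph{proper} if it is off the diagonal.
Row $1$ always has an addable cell. Row $r+1$ has one exactly when
$\gamma_r\ge\gamma_{r+1}+2$, that is, when row $r$ ends in a proper
corner. Hence the addable cells $z_i$ and the proper corners $v_i$
interlace:
\begin{equation}
  z_0<v_1<z_1<\cdots<v_k<z_k .
  \label{e:interlace}
\end{equation}

If $s$ is a corner of $\gamma$, then the other corners of $\gamma$
remain corners of $\gamma-s$. Any further corner of $\gamma-s$ is
called \emph{new}.

\begin{lemma}
  If there is no corner $s$ of $\gamma$ for which $\gamma-s$ has a new
  proper corner, then consecutive parts of $\gamma$ differ by $2$ and
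  $\gamma_\ell\le 2$.
  \label{lem:new}
\end{lemma}

\begin{proof}
  If $\gamma_r\ge\gamma_{r+1}+3$ for some $r\le\ell$, remove the last
  cell of row $r$. If $\gamma_r=\gamma_{r+1}+1$ for some $r<\ell$, take
  the largest such $r$ and remove the last cell of row $r+1$. Either
  way, row $r$ now ends in a new proper corner.
\end{proof}

A \emph{standard shifted tableau}, or simply a \emph{tableau}, is a
filling of a shape with $1,\ldots,n$ that increases along rows and up
columns. We write $\shSYT(\gamma)$ for the tableaux of shape $\gamma$,
$\shSYT_n$ for all tableaux of size $n$, and $\sh T$ for the shape of
$T$. We record a tableau as the sequence of cells $T=c_1\cdots c_n$,
where $c_i$ contains $i$. Thus $Tz$ is $T$ with $n+1$ placed in the
addable cell $z$. Put $T|_k=c_1\cdots c_k$, $\last(T)=c_n$, and
\[
  \Peak(T)=\{\, i \mid c_{i-1}<c_i>c_{i+1} \,\}.
\]
We call $T$ \emph{rising} if $c_{n-1}<c_n$. Then
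\begin{equation}
  n\in\Peak(Tz) \iff \text{$T$ is rising and $z<\last(T)$.}
  \label{e:lastpeak}
\end{equation}
The last cell of a rising tableau is a proper corner. Conversely,
every proper corner $v$ of $\gamma$ is the last cell of a rising
tableau of shape $\gamma$: put $n-1$ at the end of the top row of
$\gamma-v$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Quasisymmetric functions}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\label{s:quasi}

A \emph{peak set of degree $n$} is a subset $P$ of $\{2,\ldots,n-1\}$
with no two consecutive elements. Let $G_P=\sum_D F_D$, where $F_D$ is
the fundamental quasisymmetric function of degree $n$ and $D$ runs
over the subsets of $\{1,\ldots,n-1\}$ containing exactly one of
$i-1,i$ for every $i\in P$. If each element $a$ of a finite set $\A$
carries a peak set $\Peak(a)$ of degree $n$, then the \emph{generating
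function} of $\A$ is
\[
  \sum_{a\in\A} 2^{|\Peak(a)|+1}\, G_{\Peak(a)} .
\]

\begin{theorem}[\cite{Ste97}, {\cite[III.8]{Mac95}}]
  The functions $G_P$ of degree $n$ are linearly independent. The
  generating function of $\shSYT(\gamma)$ is the Schur $Q$-function
  $Q_\gamma=2^{\ell}P_\gamma$. The functions $Q_\gamma$ are symmetric
  and linearly independent.
  \label{thm:Q}
\end{theorem}

In particular, $\A$ has generating function $Q_\gamma$ if and only if
there is a bijection from $\A$ to $\shSYT(\gamma)$ that preserves peak
sets.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Shifted dual equivalence and Schur $Q$-positivity}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\label{s:shifted}

Let $T\in\shSYT_n$ and $2\le i\le n-2$. List the entries
$i-1,i,i+1,i+2$ in the order of their cells, and rename them
$1,2,3,4$. If the resulting word has one of the forms
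\[
  1{*}2{*},\quad {*}12{*},\quad 1{*}4{*},\quad {*}14{*},\quad
  4{*}1{*},\quad {*}41{*},\quad 4{*}3{*},\quad {*}43{*},
\]
then $\sd_iT$ is obtained by exchanging the two starred entries.
Otherwise $\sd_iT=T$. These are Haiman's elementary shifted dual
equivalences.

\begin{theorem}[{\cite[Proposition~2.4 and Section~3]{Hai92}}]
  For $|\gamma|=n$, the maps $\sd_2,\ldots,\sd_{n-2}$ are involutions
  of $\shSYT(\gamma)$, and the group they generate is transitive.
  \label{thm:haiman}
\end{theorem}

Since $\sd_i$ sees and moves only the entries $i-1,\ldots,i+2$, it
commutes with $\sd_j$ when $|i-j|\ge4$. We take two more facts from
the list. First, its sixteen words are the words in which $2$ or $3$
comes after both of its numerical neighbors, so
\begin{equation}
  \sd_iT\ne T \iff \text{one of $i,i+1$ lies in $\Peak(T)$.}
  \label{e:fixed}
\end{equation}
Second, the letter $4$ moves only in the first two forms. So
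$\sd_{n-2}$ changes the last cell of $T=Uyz$ only by sending $T$ to
$Uzy$, and
\begin{equation}
  \sd_{n-2}(Uyz)=Uzy \iff
  \text{$U$ is rising and $\last(U)$ is between $y$ and $z$.}
  \label{e:swap}
\end{equation}
For any two corners $y,z$ of $\gamma$ there is such a $U$ of shape
$\gamma-y-z$, by \eqref{e:interlace}.

Now let $\A$ be a finite set whose elements carry peak sets of degree
$n$, and let $\varphi_2,\ldots,\varphi_{n-2}$ be involutions of $\A$.
Their orbits are called \emph{classes}. For $2\le j\le i\le n-2$, the
restricted peak set
\[
  \Peak_{(j,i)}(a)=\{\,k-j+2 \mid k\in\Peak(a),\ j\le k\le i+1\,\}
\]
is a peak set of degree $i-j+4$.\footnote{In \cite{Ass18} the lower
limit for $k$ is printed as $j-1$. That would allow $1$ in a peak set,
for which $G_P$ is not defined.}

\begin{definition}[{\cite[Definition~7.3]{Ass18}}]
  The involutions $\varphi_i$ form a \emph{shifted dual equivalence}
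  of degree $n$ if
  \begin{enumerate}
  \item[(i)] for $0\le i-j\le5$, every orbit of
    $\varphi_j,\ldots,\varphi_i$, with the peak sets $\Peak_{(j,i)}$,
    has a single Schur $Q$-function as its generating function;
  \item[(ii)] $\varphi_i\varphi_j=\varphi_j\varphi_i$ for $|i-j|\ge4$.
  \end{enumerate}
\end{definition}

Our goal is the following result, which combines Theorems~7.5 and 7.10
of \cite{Ass18}.

\begin{theorem}
  For each class $\C$ of a shifted dual equivalence of degree $n$,
  there are a unique strict partition $\gamma$ of $n$ and a unique
  bijection $\Phi:\C\to\shSYT(\gamma)$ that preserves peak sets and
  satisfies $\Phi\varphi_i=\sd_i\Phi$ for all $i$. Consequently
  \[
    \sum_{a\in\C}2^{|\Peak(a)|+1}\,G_{\Peak(a)}=Q_\gamma ,
  \]
  and the generating function of $\A$ is symmetric, Schur $Q$-positive
  and Schur $P$-positive.
  \label{thm:main}
\end{theorem}

The consequences follow from Theorem~\ref{thm:Q}. Uniqueness follows
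from the next proposition, a variant of
\cite[Proposition~7.6]{Ass18} that makes no use of the last
involution.

\begin{proposition}
  Let $X$ be a set with involutions $\psi_2,\ldots,\psi_{m-3}$, and
  let $f,g:X\to\shSYT_m$ satisfy $f\psi_i=\sd_if$ and $g\psi_i=\sd_ig$
  for $2\le i\le m-3$. If $\Peak(f(a))=\Peak(g(a))$ for all $a\in X$,
  then $f=g$.
  \label{prop:rigid}
\end{proposition}

\begin{proof}
  For $m\le2$ there is only one tableau. For $m\ge3$ and $a\in X$,
  induction gives $f(a)=Tz$ and $g(a)=Tz'$ with the same $T$. Applying
  the $\psi_i$ and Theorem~\ref{thm:haiman}, we see that $Vz$ and
  $Vz'$ have the same peak set for every $V$ of shape $\sh T$. If
  $z\ne z'$, then by \eqref{e:interlace} we can choose $V$ rising with
  last cell between $z$ and $z'$, contradicting \eqref{e:lastpeak}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Jeu de taquin}
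%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\label{s:jdt}

Erase the entry $1$ from a tableau $T$. Repeatedly move into the empty
cell the smaller of the entries immediately above it and to its right,
until the empty cell is a corner $s(T)$ of $\sh T$. Lowering every
entry by one gives a tableau $\Delta T$ of shape $\sh T-s(T)$. For
example,
\begin{equation}
  \Delta\ \ytableaushort{\none4,1235}
  \ =\ \ytableaushort{\none3,124}
  \ =\ \Delta\ \ytableaushort{\none45,123}\ .
  \label{e:example}
\end{equation}
Slides are reversible \cite{Wor84,Sag87} and respect elementary dual
equivalences \cite[Lemma~2.3]{Hai92}. For $\Delta$ this says the
following.

\begin{theorem}
  For $|\gamma|=n$, the map $\Delta$ is a bijection from
  $\shSYT(\gamma)$ to $\bigsqcup_s\shSYT(\gamma-s)$, where $s$ runs
  over the corners of $\gamma$. Moreover
  $\Delta\sd_i=\sd_{i-1}\Delta$ for $3\le i\le n-2$.
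  \label{thm:slide}
\end{theorem}

By Theorem~\ref{thm:haiman}, tableaux $T,T'$ of the same shape are
therefore connected by $\sd_3,\ldots,\sd_{n-2}$ exactly when
$s(T)=s(T')$.

The largest entry can move only in the final step of a slide. Hence
$\Delta(T|_k)=(\Delta T)|_{k-1}$, and
\begin{equation}
  \bigl(s(Tz),\,\last(\Delta(Tz))\bigr)=
  \begin{cases}
    (z,\,s(T)) & \text{if $z$ is just above or just right of $s(T)$,}\\
    (s(T),\,z) & \text{otherwise.}
  \end{cases}
  \label{e:rule}
\end{equation}
Read backwards, this gives
\begin{equation}
  \last(T)=
  \begin{cases}
    \last(\Delta T) & \text{if $\last(\Delta T)$ is a corner of $\sh T$,}\\
    s(T) & \text{otherwise.}
  \end{cases}
  \label{e:back}
\end{equation}
Slides also preserve peaks:
\begin{equation}
  i\in\Peak(T)\iff i-1\in\Peak(\Delta T)\qquad(i\ge3).
  \label{e:peaks}
\end{equation}
Indeed, for $i=3$ this is a statement about the three tableaux of size
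$4$, and it passes from $i$ to $i+1$ by \eqref{e:fixed} and
Theorem~\ref{thm:slide}.

\begin{lemma}
  Let $T$ have size $n\ge3$ and last cell off the diagonal. Then $T$
  is rising if and only if $\Delta T$ is.
  \label{lem:rising}
\end{lemma}

\begin{proof}
  The tableau $T$ is rising when $n$ is in a row weakly below $n-1$,
  and the slide moves each entry at most one step, left or down. To
  destroy this property, $n-1$ must move down from the cell just left
  of $n$. But the entry below $n$ is smaller and would move instead.
  To create the property, $n$ must move down into the row of $n-1$
  while $n-1$ stays in that row. The largest entry can move down only
  into the last cell of a row, so $n$ was just above $n-1$, and $n-1$
  moved left. But the entry left of $n$ is smaller and would move
  instead.
\end{proof}

The next lemma is the source of the bound nine.

\begin{lemma}
  \begin{enumerate}
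  \item[(a)] If $|\gamma|\ge7$, then any two proper corners of
    $\gamma$ are the last cells of two rising tableaux of shape
    $\gamma$ with the same value of $s$.
  \item[(b)] If $\gamma\ne(5,3,1)$, then any three corners of $\gamma$
    are the last cells of three tableaux of shape $\gamma$ with the
    same value of $s$.
  \end{enumerate}
  \label{lem:common}
\end{lemma}

\begin{proof}
  Fix a corner $s$. As $T$ runs over the tableaux of shape $\gamma$
  with $s(T)=s$, the tableau $\Delta T$ runs over
  $\shSYT(\gamma-s)$. By \eqref{e:back}, every corner other than $s$
  occurs as $\last(T)$, and so does $s$ if $\gamma-s$ has a new
  corner. When the corners of $\gamma$ and of $\gamma-s$ involved are
  proper, we may take $\Delta T$ rising, and then $T$ is rising by
  Lemma~\ref{lem:rising}.

  This proves both parts if $\gamma$ has a corner besides the given
  ones, or if some $\gamma-s$ has a new proper corner. Otherwise
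  Lemma~\ref{lem:new} leaves $(3,1)$ and $(4,2)$ in (a), which are too
  small, and $(5,3,1)$ and $(6,4,2)$ in (b). Removing the top corner
  of $(6,4,2)$ creates a new corner, which suffices for (b).
\end{proof}

For rising tableaux $V,V'$ of the same shape, write $V\to V'$ if
\begin{enumerate}
\item[(A)] $V$ and $V'$ end in the same two cells, or
\item[(B)] $s(V)=s(V')$ and $\last(\Delta V)\le\last(\Delta V')$.
\end{enumerate}
In Section~\ref{s:large}, steps of type (A) will be controlled by
commutativity and steps of type (B) by induction.

\begin{lemma}
  Let $V,V'$ be rising tableaux of shape $\gamma$, where
  $|\gamma|=m\ge7$, with last cells $v\le v'$. Then there is a chain
  $V\to\cdots\to V'$ in which every tableau has last cell $v$ or $v'$.
  \label{lem:chain}
\end{lemma}

\begin{proof}
  Suppose $v=v'$, and let $u,u'$ be the cells of $m-1$ in $V,V'$. We
  may assume $u\ne u'$. These are corners of $\gamma-v$, so by
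  \eqref{e:swap} there is $U$ with $\sd_{m-3}(Uu'uv)=Uuu'v$. Then
  \[
    V\to Uu'uv\to Uuu'v\to V'.
  \]
  The outer steps have type (A). The middle step has type (B), because
  the images under $\Delta$ differ by $\sd_{m-4}$, which changes
  neither their shape nor their last cell.

  Suppose $v<v'$. By the first case and Lemma~\ref{lem:common}(a), we
  may assume $s(V)=s(V')$. The cell $v$ is in a higher row than $v'$,
  and entries drop at most one row, so $\last(\Delta V)$ is in a row
  weakly above $\last(\Delta V')$. Both are corners of the same shape,
  so $V\to V'$ has type (B).
\end{proof}

As \eqref{e:example} shows, two tableaux that differ only in their
last cell can have the same image under $\Delta$. The last lemma
removes this ambiguity when the smaller entries are free to vary.

\begin{lemma}
  Let $|\kappa|\ge4$, let $w$ be addable to $\kappa$, and let $x,x'$
  be addable to $\delta=\kappa+w$. Suppose that for every
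  $S\in\shSYT(\kappa)$ the tableaux $\Delta(Swx)$ and $\Delta(Swx')$
  are equal and rising. Then $x=x'$.
  \label{lem:fork}
\end{lemma}

\begin{proof}
  Suppose $x\ne x'$. By \eqref{e:rule}, $x$ and $x'$ are the cells
  just above and just right of $s=s(Sw)$. In particular, $s$ does not
  depend on $S$, although $s(S)$ can be any corner of $\kappa$. Also
  $w\le s$, since if $w\ne s$ then the rising tableau $\Delta(Swx)$
  ends in $w,s$.

  If $s$ is not in row $1$, then, as its row has an addable cell, the
  row below ends in a corner $t$ of $\delta$. Since $t>s\ge w$, it is
  a corner of $\kappa$, and choosing $s(S)=t$ gives $s(Sw)=t\ne s$.

  If $s$ is in row $1$, then, as the cell above it is addable,
  $\delta_2=\delta_1-2$. Since $|\delta|\ge5$, this forces
  $\delta_2\ge2$, so $\kappa$ has a corner above row $1$. Choosing
  this corner for $s(S)$ puts $s(Sw)$ above row $1$, again a
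  contradiction.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Classes of small degree}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\label{s:small}

We construct the bijection of Theorem~\ref{thm:main} by induction on
$n$, assuming from now on that $\A$ is a single class. For $n\le3$ it
has one element, and $\gamma$ is $(n)$ or $(2,1)$ according to the
peak set. For $n=4$, condition (i) gives a peak preserving bijection
to $\shSYT((4))$ or $\shSYT((3,1))$. These sets have one and two
elements, so the bijection carries $\varphi_2$ to $\sd_2$.

Let $n\ge5$. Call the orbits of
\[
  \varphi_2,\ldots,\varphi_{n-3},\qquad
  \varphi_3,\ldots,\varphi_{n-2},\qquad
  \varphi_3,\ldots,\varphi_{n-3}
\]
the \emph{left}, \emph{right} and \emph{middle} classes, respectively.
The first two families are shifted dual equivalences of degree $n-1$,
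the second after lowering indices by one. Induction gives maps
$L,R:\A\to\shSYT_{n-1}$ with
\begin{align*}
  L\varphi_i&=\sd_iL \quad (i\le n-3), & \Peak(L(a))&=\Peak_{(2,n-3)}(a),\\
  R\varphi_i&=\sd_{i-1}R \quad (i\ge3), & \Peak(R(a))&=\Peak_{(3,n-2)}(a).
\end{align*}
The map $L$ sends each left class bijectively onto the tableaux of one
shape, which we call the shape of the class. The same holds for $R$
and right classes. By \eqref{e:peaks} and
Proposition~\ref{prop:rigid} with $\psi_i=\varphi_{i+1}$,
\begin{equation}
  \Delta L(a)=R(a)|_{n-2}.
  \label{e:middle}
\end{equation}
Call this tableau $M(a)$. Within a left or right class of shape
$\delta$, the middle classes are the sets on which $\sh M$ takes a
given value, and there is one for each corner of $\delta$.

\begin{definition}
  A \emph{lift} is a map $\Phi:\A\to\shSYT_n$ whose shape is constant
  on each left class, such that $\Phi(a)|_{n-1}=L(a)$ and
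  $\Delta\Phi(a)=R(a)$ for all $a$.
\end{definition}

A lift preserves peak sets, by \eqref{e:peaks}, and satisfies
$\Phi\varphi_i=\sd_i\Phi$ for $i\le n-3$. If its shape is constant on
all of $\A$, then the same holds for $i=n-2$, because
\begin{equation}
  \Delta\Phi\varphi_{n-2}=\sd_{n-3}R=\Delta\sd_{n-2}\Phi
  \label{e:top}
\end{equation}
and $\Delta$ is injective on tableaux of one shape. It then maps onto
the tableaux of that shape, by Theorem~\ref{thm:haiman}. So it is
enough to find an injective lift of constant shape.

\begin{lemma}
  If $n\le9$, there is a shape $\gamma$ such that the shapes of the
  left classes are the shapes $\gamma-s$, each occurring once. The
  same is true of the right classes, with the same $\gamma$.
  \label{lem:count}
\end{lemma}

\begin{proof}
  By condition (i), there is a peak preserving bijection from $\A$ to
  some $\shSYT(\gamma)$. Restricting the peak sets on both sides shows
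  that the sum of $Q_{\sh\C}$ over the left classes $\C$ is
  $\sum_sQ_{\gamma-s}$. By Theorem~\ref{thm:slide} and
  \eqref{e:peaks}, so is the sum over the right classes. Now use
  linear independence.
\end{proof}

\begin{proposition}
  If $n\le8$, there is an injective lift of constant shape.
  \label{prop:small}
\end{proposition}

\begin{proof}
  Take $\gamma$ from Lemma~\ref{lem:count}, and let $\Phi(a)$ be the
  tableau of shape $\gamma$ that extends $L(a)$. Then $\Phi$ is
  injective. Both $\Delta\Phi(a)$ and $R(a)$ extend $M(a)$, so we need
  only show that they have the same shape.

  The shapes of $L(a)$, $R(a)$ and $\Delta\Phi(a)$ lie between
  $\sh M(a)$ and $\gamma$. Call $a$ \emph{split} if both cells of
  $\gamma$ outside $\sh M(a)$ are corners of $\gamma$. If $a$ is not
  split, there is only one intermediate shape, and all three agree. If
  $a$ is split, there are two, and $\sh\Delta\Phi(a)\ne\sh L(a)$ by
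  \eqref{e:back}. It remains to show that $\sh R(a)\ne\sh L(a)$ in
  this case.

  A shape with three corners contains $(5,3,1)$, so here $\gamma$ has
  exactly two. Thus there are two left classes and two right classes,
  and the split elements form two middle classes, one in each left
  class and one in each right class. If $\sh L=\sh R$ on one of these
  middle classes, then this holds on the other too, and hence on all
  of $\A$. The common shape is then preserved by every $\varphi_i$.
  This is impossible, since $\A$ is a single class and its two left
  classes have different shapes.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Classes of large degree}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\label{s:large}

Let $n\ge9$, and abbreviate $\varphi=\varphi_{n-2}$ and
$\sd=\sd_{n-2}$. Let $p_i(a)$ be $1$ if $i\in\Peak(a)$ and $0$
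otherwise. We first note that
\begin{equation}
  p_{n-1}\varphi_i=p_{n-1}\quad(2\le i\le n-5),
  \qquad\qquad p_2\varphi=p_2 .
  \label{e:local}
\end{equation}
For $i\ge3$, the first equation is read off from $R$. By condition
(ii), $\varphi_2$ permutes the fixed points of $\varphi$, so it
preserves $p_{n-2}+p_{n-1}$, by \eqref{e:fixed} applied to $R$. From
$L$ we see that it preserves $p_{n-2}$, so it preserves $p_{n-1}$. In
the same way, $\varphi$ preserves $p_2+p_3$ and $p_3$.

As in \cite[Lemma~7.8]{Ass18}, we locate the entry $n$ by showing that
the last peak depends monotonically on the position of $n-1$.

\begin{lemma}
  A lift exists.
  \label{lem:lift}
\end{lemma}

\begin{proof}
  Use $L$ to identify a left class with $\shSYT(\delta)$, and regard
  $p=p_{n-1}$ as a function on it. By \eqref{e:local} and
  Theorem~\ref{thm:haiman}, $p(V)$ depends only on the last two cells
  $u,v$ of $V$.

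  If $u>v$, then $u$ is a proper corner of $\delta-v$, since the
  addable cell $v$ lies in a higher row. So some tableau ending in
  $u,v$ has a peak at $n-2$. Peaks are never consecutive, so $p(V)=0$.

  For rising tableaux, $V\to V'$ implies $p(V)\le p(V')$. This is
  clear for a step of type (A). For a step of type (B), the two
  elements lie in one middle class, so their images under $R$ are
  $(\Delta V)t$ and $(\Delta V')t$ with the same cell $t$. The
  inequality then follows from Lemma~\ref{lem:rising} and
  \eqref{e:lastpeak}. By Lemma~\ref{lem:chain}, on rising tableaux $p$
  is a weakly increasing function of the last cell.

  By \eqref{e:interlace}, there is therefore an addable cell $z$ of
  $\delta$ such that $p(V)=1$ exactly when $V$ is rising and
  $z<\last(V)$. Put $\Phi(a)=L(a)z$ on this class, and do likewise on
  the others. Then $\Phi$ preserves peak sets by \eqref{e:lastpeak},
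  and $\Phi\varphi_i=\sd_i\Phi$ for $i\le n-3$.
  Proposition~\ref{prop:rigid}, with $m=n-1$ and
  $\psi_i=\varphi_{i+1}$, gives $\Delta\Phi=R$.
\end{proof}

Fix a lift $\Phi$. Say that $a$ \emph{crosses} if $a$ and $\varphi a$
lie in different left classes. Only at such elements can the shape of
$\Phi$ change.

\begin{lemma}
  If $a$ crosses and $\Phi(a)=Uyz$, then $\sd\Phi(a)=Uzy$ and
  $\Phi(\varphi a)|_{n-2}=U$.
  \label{lem:cross}
\end{lemma}

\begin{proof}
  Let $\E$ be the orbit of $a$ under $\varphi_2,\ldots,\varphi_{n-6}$.
  By condition (ii) every $e\in\E$ crosses, so $e$ and $\varphi e$ lie
  in different middle classes of one right class. Thus $\sd_{n-3}$
  changes the last cell of $R(e)$. By \eqref{e:swap}, $R(e)|_{n-3}$ is
  rising and equals $R(\varphi e)|_{n-3}$.

  Let $f$ be either of the maps $\sd\Phi$ and $\Phi\varphi$. In both
  cases $\Delta f=R\varphi$ by \eqref{e:top}, so
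  \begin{equation}
    \text{$\Delta(f(e)|_{n-2})$ and $\Delta(\Phi(e)|_{n-2})$ are equal
    and rising for all $e\in\E$.}
    \label{e:same}
  \end{equation}
  Hence $f(e)|_{n-3}$ and $\Phi(e)|_{n-3}$ have the same peaks other
  than $2$, by \eqref{e:peaks}. They also agree at $2$, because $\sd$
  does not move $1,2,3$ and $p_2\varphi=p_2$. Since
  $f\varphi_i=\sd_if$ for $i\le n-6$, Proposition~\ref{prop:rigid}
  shows that $f(e)|_{n-3}=\Phi(e)|_{n-3}$.

  We may therefore write $\Phi(e)|_{n-2}=Swx$ and $f(e)|_{n-2}=Swx'$.
  As $e$ runs over $\E$, the cells $w,x,x'$ stay fixed and $S$ runs
  over all tableaux of one shape of size $n-4$. By \eqref{e:same} and
  Lemma~\ref{lem:fork}, $x=x'$. So $f(a)|_{n-2}=U$ for both choices of
  $f$. Finally, $\sd\Phi(a)\ne\Phi(a)$ because $R(\varphi a)\ne R(a)$,
  so $\sd\Phi(a)=Uzy$.
\end{proof}

To identify the last two cells of $\Phi(\varphi a)$, we use an idea
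from the proof of \cite[Theorem~7.9]{Ass18}: they are determined by
the range of positions available to $n-2$.

\begin{lemma}
  Let $a$ cross, with $\Phi(a)=Uyz$. Then $\Phi(\varphi a)$ has the
  same shape as $\Phi(a)$. Moreover, if $a'$ lies in the left class of
  $a$, crosses, and has $\Phi(a')$ ending in $y,z$, then $\varphi a'$
  lies in the left class of $\varphi a$.
  \label{lem:glue}
\end{lemma}

\begin{proof}
  Let $\delta=\sh U$, of size $n-2\ge7$. Call $V\in\shSYT(\delta)$
  \emph{admissible} if it is rising with last cell between $y$ and
  $z$, that is, if $\sd(Vyz)=Vzy$. Let $a_V$ be the element of the
  left class of $a$ with $\Phi(a_V)=Vyz$. By Lemma~\ref{lem:cross},
  $U$ is admissible and $\Phi(\varphi a)=Uz'y'$ for some cells
  $z',y'$. We claim that for any admissible $V,V'$ there is a product
  $\omega$ of $\varphi_2,\ldots,\varphi_{n-4}$ with
  \begin{equation}
    a_{V'}=\omega a_V
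    \qquad\text{and}\qquad
    \varphi a_{V'}=\omega\varphi a_V .
    \label{e:transport}
  \end{equation}

  The existence of $\omega$ is an equivalence relation, so by
  Lemma~\ref{lem:chain} we may assume $V\to V'$. For a step of type
  (A), some product $\omega$ of $\varphi_2,\ldots,\varphi_{n-6}$ takes
  $a_V$ to $a_{V'}$, and it commutes with $\varphi$. For a step of
  type (B), we have $V'=\beta V$ for some product $\beta$ of
  $\sd_3,\ldots,\sd_{n-4}$. Let $\omega$ be the same product of the
  $\varphi_i$, so that $a_{V'}=\omega a_V$. Then $\varphi a_{V'}$ and
  $\omega\varphi a_V$ lie in one right class, and
  \[
    R(\varphi a_{V'})=\Delta\sd(V'yz)=\Delta(V'zy)
    =\Delta\beta\sd(Vyz)=R(\omega\varphi a_V).
  \]
  So they are equal, proving the claim.

  By \eqref{e:transport}, for every admissible $V$ the element
  $\varphi a_V$ lies in the left class of $\varphi a$, and
  $\Phi(\varphi a_V)=Vz'y'$. This proves the second assertion, since
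  $a'$ is some such $a_V$ by Lemma~\ref{lem:cross}. It also shows that
  $\varphi a_V$ crosses, so $\last(V)$ is between $y'$ and $z'$, by
  Lemma~\ref{lem:cross} and \eqref{e:swap}. Thus every proper corner
  of $\delta$ between $y$ and $z$ is between $y'$ and $z'$. Exchanging
  the roles of $a$ and $\varphi a$ gives the converse. All four cells
  are addable to $\delta$, by Lemma~\ref{lem:cross}, so
  \eqref{e:interlace} forces $\{y,z\}=\{y',z'\}$.
\end{proof}

Since $\A$ is a single class, $\Phi$ has constant shape $\gamma$, and
so $\Phi\varphi=\sd\Phi$ by \eqref{e:top}. As in
\cite[Theorem~7.10]{Ass18}, injectivity comes down to three left
classes at a time.

\begin{proposition}
  The lift $\Phi$ is injective.
  \label{prop:large}
\end{proposition}

\begin{proof}
  Say that a left class lies \emph{over} the corner $z$ if its shape
  is $\gamma-z$. Then $\Phi$ maps it bijectively onto the tableaux of
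  shape $\gamma$ with last cell $z$. We must show that distinct left
  classes lie over distinct corners. For $\gamma=(5,3,1)$ this follows
  from Lemma~\ref{lem:count}, so assume $\gamma\ne(5,3,1)$.

  Call two distinct left classes \emph{adjacent} if $\varphi$ takes an
  element of one to the other. By Lemma~\ref{lem:cross}, adjacent
  classes lie over distinct corners. By Lemma~\ref{lem:glue}, a class
  has at most one neighbor over each corner. The adjacency graph is
  connected, and it suffices to show that it is complete. For this we
  need only show that any two distinct neighbors $\C',\C''$ of a left
  class $\C$ are adjacent.

  The classes $\C,\C',\C''$ lie over three distinct corners. By
  Lemma~\ref{lem:common}(b), these are the last cells of tableaux
  $T,T',T''$ that are connected by $\sd_3,\ldots,\sd_{n-2}$. Let
  $a\in\C$ have $\Phi(a)=T$. The right class of $a$ then contains
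  elements $a',a''$ that map to $T',T''$. The elements $a,a',a''$ lie
  in distinct left classes, and so in distinct middle classes. Any two
  middle classes of one right class are joined by $\varphi$, by
  \eqref{e:swap} and the sentence following it, applied to $R$. Hence
  the left classes of $a,a',a''$ are pairwise adjacent. Since $\C$ has
  at most one neighbor over each corner, they are $\C,\C',\C''$.
\end{proof}

Propositions~\ref{prop:small} and \ref{prop:large} provide an
injective lift of constant shape for every $n\ge5$. This completes the
induction and the proof of Theorem~\ref{thm:main}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
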